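# Minimal subshifts of prescribed mean dimension, without tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dou proved that for every countably infinite amenable group $G$ and every polyhedron $P$, each number in $[0,\dim P)$ is the mean dimension of a minimal subshift of $P^G$. We give a short proof that uses neither tilings nor quasi-tilings. With small changes it also gives the later extensions of Yin–Xiao and Wang–Zhao.

## 1. Introduction

Throughout, $G$ is a countably infinite amenable group with identity $e$.

**Theorem** (Dou [2]). *Let $P$ be a compact polyhedron and let $0\le r<\dim P$. There is a minimal subshift $X\subset P^G$ with $\operatorname{mdim}X=r$. Moreover, every value in $[0,\infty]$ is the mean dimension of some minimal action of $G$.*

**Previous work.** Mean dimension is due to Gromov [6]. Lindenstrauss and Weiss [11] constructed minimal $\mathbb Z$-actions of positive mean dimension. Coornaert and Krieger [1] obtained subshifts of prescribed mean dimension, not necessarily minimal, when $G$ has subgroups of arbitrarily large finite index. For general $G$, Krieger [10] obtained minimal subshifts of mean dimension arbitrarily close to $\dim P$.

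After Dou's paper, the endpoint $r=\dim P$ was reached by Jin and Qiao [9] for $[0,1]^{\mathbb Z}$, and by Yin and Xiao [15] in general. Wang and Zhao [13] extended Dou's theorem to all finite-dimensional compact alphabets.

The proofs in [2, 13, 15], and the related construction in [8], follow one plan. They start from the theorem of Downarowicz, Huczek and Zhang [4] on congruent sequences of Følner tilings, which Dou strengthened so that every shape occurs syndetically. They then build a hierarchy of blocks, one for each shape at each level. I know of no earlier proof of the Theorem that avoids this plan.

**What is new.** The contribution is the proof. It dispenses with the tiling theorem, its strengthening, and the hierarchy of blocks. In their place it uses three things.

1. An arbitrary free minimal action on a zero-dimensional space. One is obtained by 3-colouring graphs of degree at most two (Lemma 1).
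2. A step towards minimality that treats a single open set by writing a single word, at arbitrarily small cost in density (Lemma 3).
3. A discrete intermediate value argument that adjusts the density (Lemma 4).

Tilings become unnecessary because each word we write is already compatible with everything written before. The regions used at different stages may therefore overlap in any way, and they need not be Følner sets or cover the group.

**Borrowed ideas.** Filling holes in stages comes from Toeplitz sequences [14], as in [2, 11]. Reading symbols along the orbits of an auxiliary system is the idea behind semicocycles [3]. The existence of free minimal actions goes back to Ellis [5]. Our capacity is the orbit capacity used in [11]. The dimension estimates follow the standard arguments of [6, 11], and we prove them here.

## 2. Definitions and classical facts

Fix a Følner sequence $(F_n)$, so that $|gF_n\triangle F_n|/|F_n|\to0$ for every $g\in G$. For a compact metrizable space $K$, the group acts on $K^G$ by $(hx)_g=x_{gh}$. A *subshift* is a nonempty closed invariant subset of $K^G$. It is *minimal* if each of its orbits is dense in it. We write $\pi_E:K^G\to K^E$ for the projection.

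The *order* of a finite cover is the largest number of members with a common point, minus one. For a finite open cover $\alpha$ of a compact space $X$, let $D(\alpha)$ be the least order of a finite open cover refining $\alpha$. Then $\dim X=\sup_\alpha D(\alpha)$. When $G$ acts on $X$,
$$
\operatorname{mdim}X=\sup_\alpha\lim_{n\to\infty}\frac{D(\alpha_{F_n})}{|F_n|},
\qquad\text{where }\alpha_F=\bigvee_{g\in F}g^{-1}\alpha .
$$
The limit is known to exist, but our estimates do not use this: they bound the upper limit from above and the lower limit from below.

We use two classical facts from dimension theory [7].

* **(D1)** For compact metrizable spaces, dimension is monotone under inclusion and subadditive under products. The dimension of a finite union of closed sets is the largest of their dimensions.
* **(D2)** (Lebesgue's covering theorem; see also [11, Lemma 3.2].) If no member of a finite open cover of $[0,1]^k$ meets two opposite facets, then the cover has order at least $k$.

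## 3. An auxiliary action

**Lemma 1.** *$G$ acts freely and minimally on some nonempty zero-dimensional compact metrizable space $Z$.*

*Proof.* For $s\ne e$, the graph on $G$ with edges $\{g,sg\}$ has degree at most two, so it can be properly 3-coloured greedily. Hence
$$
Z_s=\{\omega\in\{1,2,3\}^G:\ \omega_{sg}\ne\omega_g\text{ for all }g\}
$$
is a subshift. The element $s$ fixes none of its points, because $(s\omega)_e=\omega_s\neq\omega_e$. Let $Z$ be a minimal nonempty closed invariant subset of $\prod_{s\ne e}Z_s$. ∎

Fix such a $Z$. It carries invariant Borel probability measures, since $G$ is amenable. For clopen $A\subset Z$ and finite $F\subset G$, put
$$
\operatorname{cap}(A)=\sup_\mu\mu(A),
\qquad
N(A,F)=\max_{z\in Z}|\{g\in F:gz\in A\}|,
$$
where $\mu$ ranges over these measures. The *capacity* $\operatorname{cap}$ is monotone, subadditive and $G$-invariant, and $\operatorname{cap}(Z)=1$.

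**Lemma 2.** *Let $A\subset Z$ be clopen.*

*(a) Every point of $Z$ has clopen neighbourhoods of arbitrarily small capacity.*

*(b) $N(A,F)\ge\operatorname{cap}(A)\,|F|$ for every finite $F\subset G$.*

*(c) $N(A,F_n)/|F_n|\to\operatorname{cap}(A)$.*

*Proof.* (a) Given $k$, take distinct $g_1,\dots,g_k\in G$. By freeness, every point has a clopen neighbourhood $V$ with $g_1V,\dots,g_kV$ pairwise disjoint. Then $\operatorname{cap}(V)\le1/k$.

(b) For invariant $\mu$, the function $z\mapsto|\{g\in F:gz\in A\}|$ has integral $\mu(A)|F|$.

(c) Let $z_n$ attain the maximum in $N(A,F_n)$, and put $\mu_n=|F_n|^{-1}\sum_{g\in F_n}\delta_{gz_n}$. Then $\mu_n(A)=N(A,F_n)/|F_n|$. By the Følner property, every weak\* limit point of $(\mu_n)$ is invariant. Since $1_A$ is continuous, $\limsup\mu_n(A)\le\operatorname{cap}(A)$. Now use (b). ∎

## 4. The construction

Let $K$ be a compact metrizable space with at least two points, and let $0\le\rho<1$.

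A *template* is a locally constant map $T$ on $Z$, each value of which is either $K$ or a one-point subset of $K$. By compactness it takes finitely many values. Its set of *holes* is the clopen set
$$
H(T)=\{z\in Z:T(z)=K\}.
$$
Define subsets of $K^G$ by
$$
B_T(z)=\prod_{g\in G}T(gz),\qquad X(T)=\bigcup_{z\in Z}B_T(z).
$$
The set $X(T)$ is a subshift. It is invariant because $hB_T(z)=B_T(hz)$. It is closed because it is the projection of the compact set $\{(z,x):x_g\in T(gz)\text{ for all }g\}$.

Write $T'\le T$ if $T'(z)\subset T(z)$ for all $z$. In that case $X(T')\subset X(T)$ and $H(T')\subset H(T)$.

Say that $T$ *decides* an open set $U\subset K^G$ if $U$ either misses $X(T)$ or meets every orbit in $X(T)$. If $T$ decides $U$, then so does every $T'\le T$.

**Lemma 3.** *Let $T$ be a template, $U\subset K^G$ open, and $\varepsilon>0$. Some template $T'\le T$ decides $U$ and agrees with $T$ outside a clopen set of capacity less than $\varepsilon$.*

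*Proof.* If $U$ misses $X(T)$, take $T'=T$. Otherwise choose $z\in Z$ and $x\in U\cap B_T(z)$. The set $U$ contains a cylinder neighbourhood of $x$ depending on a finite set $E$ of coordinates. In particular, every point that agrees with $x$ on $E$ lies in $U$.

By freeness and Lemma 2(a), $z$ has a clopen neighbourhood $V$ so small that

* the sets $gV$, $g\in E$, are pairwise disjoint;
* $T$ is constant on each of them;
* $|E|\operatorname{cap}(V)<\varepsilon$.

Put $T'=\{x_g\}$ on $gV$ for each $g\in E$, and $T'=T$ outside $EV$. Then $\operatorname{cap}(EV)<\varepsilon$, and $T'\le T$ because $x_g\in T(gz)$.

Let $y\in X(T')$, say $y\in B_{T'}(z')$. Since $Z$ is minimal, $hz'\in V$ for some $h\in G$. For $g\in E$ we have $(hy)_g\in T'(ghz')=\{x_g\}$. Hence $hy\in U$. ∎

**Lemma 4.** *If $\operatorname{cap}(H(T))>\rho$ and $\varepsilon>0$, then some template $T'\le T$ satisfies $\rho<\operatorname{cap}(H(T'))<\rho+\varepsilon$.*

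*Proof.* By Lemma 2(a), cover $Z$ by clopen sets $V_1,\dots,V_m$ of capacity less than $\varepsilon$. Put $A_j=H(T)\setminus(V_1\cup\dots\cup V_j)$, so that $A_0=H(T)$ and $A_m=\emptyset$. Let $j$ be the largest index with $\operatorname{cap}(A_j)>\rho$. Then $j<m$, and
$$
\operatorname{cap}(A_j)\le\operatorname{cap}(A_{j+1})+\operatorname{cap}(V_{j+1})<\rho+\varepsilon .
$$
Let $T'$ be a fixed one-point set on $H(T)\setminus A_j$, and equal to $T$ elsewhere. Then $H(T')=A_j$. ∎

**Definition of $X$.** Let $U_1,U_2,\dots$ be a base for the topology of $K^G$. Start with $T_0\equiv K$, whose holes have capacity $1>\rho$.

Suppose $T_{k-1}$ has holes of capacity greater than $\rho$. Apply Lemma 3 to it with $U=U_k$ and $\varepsilon=\operatorname{cap}(H(T_{k-1}))-\rho$. By subadditivity, the holes of the new template still have capacity greater than $\rho$. Apply Lemma 4 to that template with $\varepsilon=1/k$, and call the result $T_k$.

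We obtain $T_0\ge T_1\ge\cdots$. Writing $H_k=H(T_k)$, we have for all $k\ge1$ that
$$
T_k\text{ decides }U_k,\qquad \rho<\operatorname{cap}(H_k)<\rho+\tfrac1k. \tag{1}
$$
Put
$$
X=\bigcap_kX(T_k).
$$
This is a decreasing intersection of subshifts, so it is a subshift.

**$X$ is minimal.** If $U_k$ meets $X$, then it meets $X(T_k)$, so by (1) it meets every orbit in $X$. Thus every orbit in $X$ is dense in $X$.

## 5. The mean dimension of $X$

**Lemma 5.** *If $K$ contains a topological copy $Q$ of $[0,1]^d$, then $\operatorname{mdim}X\ge\rho d$.*

*Proof.* Let $F\subset G$ be finite and nonempty. The closed sets
$$
\{z\in Z:\ gz\in H_k\text{ for at least }\rho|F|\text{ elements }g\in F\}
$$
decrease with $k$, and they are nonempty by (1) and Lemma 2(b). Choose $z$ in all of them. The finite sets $\{g\in F:gz\in H_k\}$ also decrease, so they stabilize at a set $J\subset F$ with $|J|\ge\rho|F|$. Now
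$$
X\ \supset\ \bigcap_kB_{T_k}(z)\ =\ \prod_{g\in G}\ \bigcap_kT_k(gz). \tag{2}
$$
Every factor is nonempty, and the factors with $g\in J$ equal $K$. So $X$ contains a cube $Q^J\times\{\text{point}\}$ of dimension $d|J|$.

Choose, independently of $F$, a finite open cover $\beta$ of $K$ with no member meeting two opposite facets of $Q$. Let $\alpha$ be its pullback to $X$ under $x\mapsto x_e$. A member of $\alpha_F$ confines each coordinate $x_g$, $g\in F$, to one member of $\beta$. It therefore cannot meet two opposite facets of our cube. Applying (D2) to the restriction of any refinement of $\alpha_F$ to the cube gives
$$
D(\alpha_F)\ge d|J|\ge\rho d|F| .
$$
Take $F=F_n$ and let $n\to\infty$. ∎

**Lemma 6.** *If $\dim K=d<\infty$, then $\operatorname{mdim}X\le\rho d$.*

*Proof.* Let $\alpha$ be a finite open cover of $X$. Refining $\alpha$ can only increase $D(\alpha_F)$. So we may assume that its members are intersections of $X$ with open cylinders, all depending on one finite set $E\ni e$ of coordinates. Then $\alpha_{F_n}$ is the pullback of an open cover of $\pi_{EF_n}(X)$, and therefore
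$$
D(\alpha_{F_n})\le\dim\pi_{EF_n}(X). \tag{3}
$$

Fix $k$. The set $\pi_{EF_n}(X)$ is covered by the products $\prod_{g\in EF_n}T_k(gz)$, $z\in Z$. There are only finitely many distinct such products. Each is a copy of $K^j$ for some
$$
j\le j_n:=N(H_k,F_n)+|EF_n\setminus F_n| .
$$
By (D1),
$$
D(\alpha_{F_n})\le\dim K^{j_n}\le d\,j_n. \tag{4}
$$
By Lemma 2(c) and the Følner property, $j_n/|F_n|\to\operatorname{cap}(H_k)<\rho+1/k$. Hence $\operatorname{mdim}X\le d(\rho+1/k)$ for every $k$. ∎

**Proof of the Theorem.** Let $d=\dim P$, and apply the construction with $K=P$ and $\rho=r/d$. The polyhedron contains a $d$-simplex, which is homeomorphic to $[0,1]^d$. By Lemmas 5 and 6, the minimal subshift $X$ has mean dimension $\rho d=r$.

Letting $P$ vary gives all finite values. For the value $\infty$, take $K=[0,1]^{\mathbb N}$ and $\rho=1/2$, and apply Lemma 5 for every $d$. ∎

## 6. Two later theorems by the same argument

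This section is not needed for the Theorem.

### Full mean dimension

**Proposition 7** (Jin–Qiao [9], Yin–Xiao [15]). *For every compact polyhedron $P$, some minimal subshift of $P^G$ has mean dimension $\dim P$.*

*Proof.* If $\dim P=0$, take a fixed point. Otherwise it suffices to treat $K=[0,1]^d$ with $d=\dim P$. Following an idea of [9], we shrink the values of a template without collapsing them to points.

Let templates now take as values *boxes* in $K$, meaning products of $d$ closed intervals of positive length. Lemma 3 remains true. In its proof, replace $\{x_g\}$ by a box $Q_g$ with $x_g\in Q_g\subset T(gz)$, taking these boxes so small that $y\in U$ whenever $y_g\in Q_g$ for all $g\in E$.

Starting from $T_0\equiv K$, choose $T_k\le T_{k-1}$ that decides $U_k$ and agrees with $T_{k-1}$ outside a clopen set $C_k$ of capacity less than $2^{-k}$. As before, $X=\bigcap_kX(T_k)$ is minimal. By (3), $\operatorname{mdim}X\le d$.

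Fix $l\ge1$. For $k>l$, put $H_k=Z\setminus(C_{l+1}\cup\dots\cup C_k)$. These sets decrease, they have capacity greater than $\rho:=1-2^{-l}$, and $T_k=T_l$ on $H_k$. Repeat the proof of Lemma 5 with these sets. The factors in (2) with $g\in J$ are now among the finitely many values of $T_l$. Choose $\beta$ with mesh smaller than every side of these boxes. Then (D2) again gives $D(\alpha_F)\ge d|J|$. Hence $\operatorname{mdim}X\ge(1-2^{-l})d$ for every $l$. ∎

### General alphabets

**Proposition 8** (Wang–Zhao [13]). *Let $K$ be a finite-dimensional compact metrizable space, and let $0\le r<m:=\operatorname{mdim}K^G$. Some minimal subshift of $K^G$ has mean dimension $r$.*

*Proof.* As in [13], we use Tsukamoto's theorem that $m=\lim_j\dim(K^j)/j$. See [12], and [13, §2.3] for amenable groups. Take $X$ from Section 4 with $\rho=r/m$. Since $j_n\to\infty$, the first inequality in (4) gives $D(\alpha_{F_n})\le(m+o(1))j_n$. Hence $\operatorname{mdim}X\le\rho m$.

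For a finite open cover $\beta$ of $K$, let $\beta^j$ be the product cover of $K^j$. Since $D(\gamma\vee\gamma')\le D(\gamma)+D(\gamma')$ for all finite open covers [11, §2], the sequence $D(\beta^j)$ is subadditive. Put
$$
s(\beta)=\lim_j\frac{D(\beta^j)}{j}=\inf_j\frac{D(\beta^j)}{j}.
$$
Every finite open cover $\gamma$ of $K^G$ is refined by the pullback of such a product cover under some $\pi_E$. Then $D(\gamma_F)\le D(\beta^{|EF|})$, which shows that $m\le\sup_\beta s(\beta)$.

Let $\alpha$ be the pullback of $\beta$ to $X$ under $x\mapsto x_e$. Restricting $\alpha_F$ to the copy of $K^J$ given by (2), we get
$$
D(\alpha_F)\ge D(\beta^{|J|})\ge s(\beta)\rho|F| .
$$
Taking the supremum over $\beta$ gives $\operatorname{mdim}X\ge\rho m$. ∎
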